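\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\dr}{\mathrm{dr}}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\uH}{\underline{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title{Exact decay rate of a superfluid current at a long barrier in a toroidal trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Truncated Wigner simulations by Mathey, Clark and Mathey showed that the current in a ring condensate decays by thermally activated phase slips, which push the critical velocity below the local speed of sound. The form of the temperature dependence remained open. We determine the decay rate exactly, at every temperature and every repulsive interaction strength, for a long single-channel barrier attached to a thermal ring. In the generalized hydrodynamics of the Lieb-Liniger gas, the phase slip rate $\Gamma$ and the current $I$ obey $\sinh(h\Gamma/2k_BT)=e^{-\Delta/k_BT}\sinh(hI/2k_BT)$. The energy $\Delta$ follows from one integral equation at the barrier top, which we prove has a unique solution. No semiclassical expansion, damping constant or attempt frequency enters. At all temperatures $\Gamma$ lies between two Arrhenius laws whose activation energy is the Legendre transform of Lieb's hole dispersion. As $T\to0$ the prefactor is $k_BT/h$, and near the sonic point the rate takes a universal scaling form. Up to logarithms, the critical barrier height is then lowered in proportion to $T$ and the critical velocity in proportion to $\sqrt T$.
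\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A superfluid that circulates in a ring is not in its ground state. Its current persists because the winding of the phase can change only through a rare event, a phase slip. Landau's criterion \cite{landau} gives the speed at which the flow loses its stability, but it does not say how long a slower flow survives. For superconducting wires this was answered by Langer and Ambegaokar and by McCumber and Halperin (LAMH) \cite{lamh}. They expanded a damped classical field about a saddle point of its free energy, and obtained an Arrhenius law that is valid when the activation energy far exceeds the temperature.

Toroidal Bose-Einstein condensates allow the same question to be posed with an adjustable barrier. For a smooth barrier in one dimension (1D), the Gross-Pitaevskii equation predicts that the flow breaks down at the local speed of sound \cite{hakim}. Ramanathan {\it et al.} measured a smaller critical velocity \cite{ramanathan}. Mathey, Clark and Mathey \cite{mathey} simulated that experiment in the truncated Wigner approximation (TWA) and traced part of the reduction to thermally activated phase slips. Their lifetimes were compatible both with an Arrhenius law and with a power law, and could not be extrapolated reliably to lower temperatures.

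A strong temperature dependence was later observed \cite{kumar}. A saddle-point calculation gave lifetimes far longer than the measured ones \cite{kunimi}, while stochastic classical-field simulations reproduce the measurements at the lowest temperature only \cite{mehdi}. In 1D, rates have been derived from low-energy theories of a sharp impurity \cite{buchler}, and simulations have linked thermal phase slips to the reflection of dark solitons \cite{polo}. Even the prefactor of the saddle-point rate is delicate, since in a field theory without damping it can fall well below its transition-state value \cite{gould}. To our knowledge, no phase slip rate is known that holds for all interaction strengths and all ratios of activation energy to temperature.

Here we obtain such a rate for a long barrier with a single transverse channel. The net phase slip rate $\Gamma$ and the atom current $I$ satisfy
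\begin{equation}\label{eq:law}
\sinh\frac{h\Gamma}{2k_BT}=e^{-\Delta/k_BT}\,\sinh\frac{hI}{2k_BT},
\end{equation}
where $\Delta$ is fixed by the closed equation~(\ref{eq:top}). From this solution we derive two-sided Arrhenius bounds at all temperatures, the exact low-temperature prefactor, and the temperature dependence of the critical velocity.

We work in generalized hydrodynamics (GHD) \cite{ghd,force}, the large-scale theory of integrable gases, which does not expand in the interaction or in the fluctuations. The closest earlier work is that of H\"ubner \cite{hubner}. He showed that stationary GHD scattering is governed by a self-consistent effective Hamiltonian, solved it for hard rods, and found that solutions need not be unique. We borrow that representation. The solution for a current-biased Bose gas, its uniqueness and the decay laws are new. The price of an exact treatment is the geometry: the barrier of Ref.~\cite{mathey} is short and carries a few channels, and we do not claim to reproduce its data.

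Section~\ref{sec:model} sets up the model. Section~\ref{sec:decay} derives Eq.~(\ref{eq:law}), the bounds and the critical velocity, and Sect.~\ref{sec:slip} identifies and counts the phase slips. Section~\ref{sec:expt} relates the results to measurements, Sect.~\ref{sec:temp} treats low temperatures, and Sect.~\ref{sec:concl} concludes. Appendices~\ref{app:v}, \ref{app:exist} and \ref{app:low} contain a bound on the effective velocity, the proof of existence and uniqueness, and the low-temperature error estimate.

\section{Modeling the system}\label{sec:model}

We set $\hbar=m=k_B=1$ and keep the symbol $h=2\pi$. In the barrier region the atoms are described by the Lieb-Liniger Hamiltonian \cite{lieb}
\begin{equation}
\hat{\mathcal H}=\sum_j\Big[-\tfrac12\partial_{x_j}^2+V(x_j)\Big]+g\sum_{j<k}\delta(x_j-x_k),
\end{equation}
with $g>0$. The potential has a single maximum $V_b$ at $x=0$ and falls monotonically on both sides. The model is defined by three assumptions.

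(i) The barrier is long. Its length is taken to infinity at fixed $T$, $g$ and $I$, so that Euler-scale GHD applies. We use GHD as established theory, tested in Refs.~\cite{tests}, and do not derive it.

(ii) The rest of the ring acts as two leads. Each is in thermal equilibrium at given circulation in the frame of the trap, as in LAMH theory. The leads lie deep below the barrier top, so that phase slips occur only at the barrier.

(iii) The ring is large, so that $I$ changes slowly and the barrier region is in a steady state.

In GHD the local state is an occupation $0\le\nu(x,\theta)\le1$ of the rapidities $\theta$. The dressing of a function $u(\theta)$ is defined by
\begin{equation}\label{eq:dress}
u^{\dr}=u+\varphi*(\nu u^{\dr}),\qquad
\varphi(\theta)=\frac{g/\pi}{g^2+\theta^2},
\end{equation}
where $*$ denotes convolution. Note that $\int\varphi=1$ and $1^{\dr}\ge1$. The densities of particles and holes are $\rho=\nu1^{\dr}/h$ and $\rho_h=(1-\nu)1^{\dr}/h$. Both move with the velocity $v^{\eff}=\theta^{\dr}/1^{\dr}$, and \cite{force}
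\begin{equation}\label{eq:ghd}
\partial_t\rho+\partial_x(v^{\eff}\rho)-V'(x)\,\partial_\theta\rho=0 .
\end{equation}

In a steady state, Eq.~(\ref{eq:ghd}) says that there is a function $\Phi$ with $\partial_\theta\Phi=\nu\theta^{\dr}$ and $\partial_x\Phi=\nu V'1^{\dr}$. We choose $\Phi(x,+\infty)=0$. The current $I=\int v^{\eff}\rho\,d\theta$ is then given by $\Phi(x,-\infty)=-hI$. Following Ref.~\cite{hubner} we define the quasiparticle energy
\begin{equation}\label{eq:H}
H=\theta^2/2+V+\varphi*\Phi .
\end{equation}
Differentiating and using Eq.~(\ref{eq:dress}) gives
\begin{equation}\label{eq:dH}
\partial_\theta H=\theta^{\dr},\quad \partial_xH=V'1^{\dr},\quad d\Phi=\nu\,dH .
\end{equation}
Quasiparticles therefore travel along the level curves of $H$, and $\nu$ is constant on each of them. By Appendix~\ref{app:v}, $H$ has a single minimum in $\theta$, at a point $\theta_0(x)$. It separates left-movers from right-movers.

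To make assumption (ii) explicit we need the winding number of a Bethe state. On a uniform ring of length $L$, the counting function $Y(\theta)=[L\theta+\sum_k2\arctan\frac{\theta-\theta_k}{g}]/h$ takes the values of the Bethe quantum numbers at the rapidities $\theta_k$. Let
\begin{equation}\label{eq:w}
w=Y(\theta_0)+\tfrac12\sum_k\sgn(\theta_k-\theta_0),
\end{equation}
rounded to the nearest integer. For a ground state with an imprinted phase winding, $w$ equals that winding for every $\theta_0$ inside the Fermi sea. Rearranging particles on one side of $\theta_0$ leaves $w$ unchanged. Moving a hole from below $\theta_0$ to above it lowers $w$ by one.

A lead has the statistical weight $e^{-(E-\mu N-hIw)/T}$ of LAMH theory. Let $\chi$ be the indicator function of $\theta<\theta_0$. Up to a constant, $w=-\sum_k(\chi-\varphi*\chi)(\theta_k)$. The Yang-Yang equation \cite{yang} for this weight is therefore
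\begin{equation}
\varepsilon=\frac{\theta^2}2+V-\mu+hI(\chi-\varphi*\chi)+\varphi*G(\varepsilon),
\end{equation}
with $\nu=f(\varepsilon)$, where
\begin{equation}
G(y)=-T\ln(1+e^{-y/T}),\quad f(y)=G'(y)
\end{equation}
and $f$ is the Fermi function. This is Eq.~(\ref{eq:H}) with $H=\varepsilon+\mu-hI\chi$ and $\Phi=G(\varepsilon)-hI\chi$. In a deep lead there are no holes at $\theta_0$, so $G(\varepsilon)=\varepsilon$ there and $\Phi$ is continuous. The state carries the current $I$, and $\nu$ equals $f(H-\mu)$ for right-movers and $f(H-\mu+hI)$ for left-movers.

Let $\mu_L$ and $\mu_R$ be the chemical potentials of the upstream lead ($x<0$) and the downstream lead ($x>0$). The quasiparticles that enter from the left and from the right then have $\nu=f(H-\mu_+)$ and $\nu=f(H-\mu_-)$, respectively, with
\begin{equation}\label{eq:levels}
\mu_+=\mu_L,\qquad \mu_-=\mu_R-hI .
\end{equation}
We consider $\mu_+>\mu_-$, which corresponds to $I>0$.

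\section{Decay of current and critical velocity}\label{sec:decay}

By Eq.~(\ref{eq:dH}), $H$ has one saddle point. It lies at $x=0$ and $\theta_*=\theta_0(0)$, and we call its energy $H_*$. Orbits with $H>H_*$ pass over the barrier, and orbits with $H<H_*$ return to the lead they came from. The incoming occupations thus determine $\nu$ everywhere. At the barrier top no orbit is reflected, and integrating $d\Phi=\nu\,dH$ inward from $\theta=\pm\infty$ gives
\begin{equation}\label{eq:Phi}
\Phi=\begin{cases}G(H-\mu_+),&\theta\ge\theta_*,\\
G(H-\mu_-)-hI,&\theta\le\theta_*.\end{cases}
\end{equation}
Continuity at $\theta_*$ requires
\begin{equation}\label{eq:landauer}
hI=D(H_*),\quad D(y)\equiv G(y-\mu_-)-G(y-\mu_+).
\end{equation}
The unknown point $\theta_*$ can be eliminated with the running minimum $\uH(\theta)=\min_{\theta'\ge\theta}H(\theta')$, which equals $H$ for $\theta\ge\theta_*$ and $H_*$ for $\theta\le\theta_*$. We obtain a closed equation at $x=0$,
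\begin{equation}\label{eq:top}
\begin{split}
H&=\cT[H]\equiv\theta^2/2+V_b+\varphi*\Phi[H],\\
\Phi[H]&=G(H-\mu_-)-D(\uH).
\end{split}
\end{equation}

Appendix~\ref{app:exist} proves the following for all $g>0$, $T>0$ and $\mu_+>\mu_-$. Equation~(\ref{eq:top}) has exactly one solution with $H-\theta^2/2$ bounded, and iteration from $\theta^2/2+V_b$ converges to it geometrically. This solution extends to a unique steady state for all $x$. At fixed $\mu_L$ and $V_b$, the current is strictly decreasing in $\mu_-$, so it can be used to label the steady states.

In a steady state the phase slips must remove the phase difference that builds up between the leads. This is the Josephson-Anderson relation \cite{anderson},
\begin{equation}\label{eq:JA}
h\Gamma=\mu_L-\mu_R ,
\end{equation}
which we confirm by direct counting in Sect.~\ref{sec:slip}. Exponentiating Eq.~(\ref{eq:landauer}) and inserting Eq.~(\ref{eq:levels}) gives
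\begin{equation}\label{eq:fug}
e^{\mu_L/T}-e^{\mu_R/T}=e^{H_*/T}\big(e^{hI/T}-1\big).
\end{equation}
Together with Eq.~(\ref{eq:JA}), this is the law (\ref{eq:law}) with
\begin{equation}\label{eq:Delta}
\Delta=\tfrac12(\mu_++\mu_-)-\min_\theta H(\theta).
\end{equation}
The shape of the barrier has dropped out. With $A=\mu_--H_*$ and $B=A+h\Gamma$, the law can also be written as
\begin{align}
e^{h\Gamma/T}-1&=e^{-A/T}(1-e^{-hI/T}),\label{eq:A}\\
1-e^{-h\Gamma/T}&=e^{-B/T}(1-e^{-hI/T}).\label{eq:B}
\end{align}

Three limits illustrate its range. For $I\to0$, Eq.~(\ref{eq:top}) becomes the ordinary Yang-Yang equation for $\varepsilon=H-\mu$ at the chemical potential $\mu-V_b$. The resistance of the barrier is then
\begin{equation}\label{eq:R}
\frac{\mu_L-\mu_R}{I}=h\,e^{\varepsilon(0)/T}=h\,\frac{\rho_h(0)}{\rho(0)},
\end{equation}
an equilibrium property of the uniform gas. For $g\to\infty$, $\varphi*\Phi$ tends to the mean of $\Phi(\pm\infty)$. Hence $H_*=V_b-hI/2$, and Eq.~(\ref{eq:law}) is explicit with $\Delta=\frac12(\mu_L+\mu_R)-V_b$. For $g\to0$ and $\mu_L<V_b$, $\varphi$ becomes a delta function and $e^{H_*/T}=e^{V_b/T}-e^{\mu_L/T}$. Equation~(\ref{eq:fug}) then gives
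\begin{equation}
hI=T\ln\frac{1-e^{(\mu_R-V_b)/T}}{1-e^{(\mu_L-V_b)/T}},
\end{equation}
which is the Landauer formula for ideal bosons.

The activation energy follows from the solution at $T=0$. There $G$ becomes $G_0(y)=\min(y,0)$. We write $\cT_0$ and $\Phi_0$ for the maps in Eq.~(\ref{eq:top}) at $T=0$ with levels $\mu_+=\mu$ and $\mu_-=\mu-hI$. The function $D$ becomes $D_0(y)=\min\{hI,\max(\mu-y,0)\}$.

We need the following facts about the ground state of density $n$ and chemical potential $\mu_0(n)$ \cite{lieb,kbi}. It fills an interval $|k|\le Q$. Let $Z=1^{\dr}$ and $p(k)=\int_0^kZ$, and let $\varepsilon_0$ be the dressed energy, with $\varepsilon_0'=k^{\dr}$. Then $\varepsilon_0(\pm Q)=0$ and $p(\pm Q)=\pm\pi n$. As $k\to+\infty$, $\varepsilon_0-k^2/2\to-\mu_0$ and $p-k\to\pi n$. The speed of sound is $c=\varepsilon_0'(Q)/Z(Q)$, it obeys $c^2=n\,d\mu_0/dn$, and the Luttinger parameter is $K=\pi n/c$. Lieb's hole branch has the energy $E_{\rm II}=-\varepsilon_0$ at the momentum $q=p+\pi n$.

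Now boost this state to the velocity $v=I/n$, and set
\begin{equation}\label{eq:H0}
H^0(\theta)=\varepsilon_0(\theta-v)+v\,p(\theta-v)+\mu-\pi I .
\end{equation}
Its derivative is $\theta^{\dr}$, and it equals $\mu$ and $\mu-hI$ at the right and left Fermi points. It therefore solves $H^0=\cT_0[H^0]$ under two conditions. The minimum must lie in the Fermi sea, which means $v\le c$. The constant at $\theta\to+\infty$ must match, which gives Bernoulli's equation
\begin{equation}\label{eq:bern}
\mu_0(n)+I^2/2n^2=\mu-V_b .
\end{equation}
At small momentum $E_{\rm II}=cq-q^2/2m^*+O(q^3)$, and the known expression for the effective mass \cite{isg} can be written as
\begin{equation}\label{eq:mass}
d(nc)/dn=2c\sqrt K/m^* .
\end{equation}
Appendix~\ref{app:v} implies $m^*>0$. The left side of Eq.~(\ref{eq:bern}) has the derivative $(c^2-v^2)/n$, so it has a single minimum, at $v=c$. A unique root with $v\le c$ thus exists for $V_b\le V_c$, where $V_c(\mu,I)$ is the height at which the flow becomes sonic. From now on $n$, $v$ and $c$ refer to this root. The activation energy is
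\begin{equation}\label{eq:Ea}
\begin{split}
E_a(\mu)&\equiv\mu-hI-\min H^0\\
&=\max_{0\le q\le2\pi n}\big[E_{\rm II}(q)-vq\big].
\end{split}
\end{equation}
It depends on $\mu$ through $\mu-V_b$, and it vanishes exactly at $v=c$. Since $\partial H^0/\partial V_b=1^{\dr}$, its slope $N_s=\partial E_a/\partial\mu$ is at least one.

Define $\delta_T>0$ by $E_a(\mu_L+\delta_T)=E_a(\mu_L)+T$, so that $\delta_T\simeq T/N_s$ when $T\ll E_a$. Our second result is that, for every $T$ and $g$,
\begin{equation}\label{eq:bounds}
\frac{\delta_T}{eh}\,e^{-E_a(\mu_L)/T}\le\frac{\Gamma}{1-e^{-hI/T}}\le\frac Th\,e^{-E_a(\mu_R)/T}.
\end{equation}
Each inequality holds whenever the activation energy in it is defined. The proof uses a comparison principle from Appendix~\ref{app:exist}: $H\le\cT_0[H]$ implies $H\le H^0$, and likewise with both inequalities reversed.

For the upper bound, take $\mu=\mu_R$ in $\cT_0$. We have $G\le G_0$, $\mu_L\ge\mu_R$ and $D_0\le hI$. Both lines of Eq.~(\ref{eq:Phi}) therefore give $\Phi\le\Phi_0[H]$. Hence $H\le H^0$, that is, $A\ge E_a(\mu_R)$, and Eq.~(\ref{eq:A}) yields the bound. For $g\to\infty$ one has $A=E_a(\mu_R)=\mu_R-V_b-\pi I$, so the prefactor $T/h$ cannot be improved.

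For the lower bound, let $a$ be real and $\delta=T\ln(1+e^{-a/T})$. Since $G(y)$ increases and $G(y)-y$ decreases,
\begin{equation}\label{eq:Glow}
G(y)\ge G_0(y+a)-a-\delta
\end{equation}
for all $y$. We claim that
\begin{equation}\label{eq:Bup}
B\le a+E_a(\mu_L+\delta).
\end{equation}
This is trivial if $B<a$. Otherwise take $\mu=\mu_L$ in $\Phi_0$, and note that $D_0(H_*+a)=hI$. Equations~(\ref{eq:Phi}) and (\ref{eq:Glow}), with $\mu_-\le\mu_L-hI$, give $\Phi\ge\Phi_0[H+a]-a-\delta$. Thus $H+a\ge\cT_0[H+a]$ for a barrier of height $V_b-\delta$, and the comparison principle gives Eq.~(\ref{eq:Bup}). We now choose $\delta=\delta_T$, use $e^{-a/T}=e^{\delta/T}-1\ge\delta/T$, and insert the result in Eq.~(\ref{eq:B}). This proves the lower bound.

As in Refs.~\cite{ramanathan,mathey}, we call a barrier critical if a phase slip occurs with probability $1/2$ during the hold time $t_h$. This means $\Gamma=\Gamma_h\equiv\ln2/t_h$. The critical velocity $v_c$ is the value of $v$ at that barrier. At fixed $\mu_L$ and $I$ the rate increases strictly with $V_b$ (Appendix~\ref{app:exist}), so the critical height is unique. If $\Gamma_h$ is smaller than the lower bound on $\Gamma$ at $V_b=V_c$, then $v_c<c$. With $\Lambda=\ln(T/h\Gamma_h)$, Eq.~(\ref{eq:bounds}) brackets the critical point:
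\begin{equation}\label{eq:bracket}
\begin{split}
E_a(\mu_R)&\le T\Lambda,\\
E_a(\mu_L)&\ge T\Big[\Lambda-\ln\frac{eT}{\delta_T(1-e^{-hI/T})}\Big].
\end{split}
\end{equation}
The first line limits how far thermal fluctuations can lower the critical velocity.

\section{Phase slip dynamics}\label{sec:slip}

According to Eq.~(\ref{eq:w}), a phase slip is the passage of a hole through $\theta_0$. Consider a hole with $H<H_*$ that arrives from the downstream lead. It moves against the flow, and its rapidity grows because $V'<0$. It stops at $\theta=\theta_0(x)$ and returns, which lowers $w$ by one. A hole that is reflected on the upstream side raises $w$ by one. A hole with $H>H_*$ crosses the barrier and leaves $w$ unchanged.

By Eq.~(\ref{eq:dH}), the flux of holes between two neighboring level curves is $(1-\nu)\,dH/h$. Integrating over the reflected orbits gives the rates at which $w$ is lowered and raised,
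\begin{equation}\label{eq:rates}
\begin{split}
\Gamma_\downarrow&=\frac Th\ln\big(1+e^{(H_*-\mu_-)/T}\big),\\
\Gamma_\uparrow&=\frac Th\ln\big(1+e^{(H_*-\mu_+)/T}\big).
\end{split}
\end{equation}
Their difference is $[\mu_+-\mu_--D(H_*)]/h=(\mu_L-\mu_R)/h$, in agreement with Eq.~(\ref{eq:JA}).

If the leads have a finite depth, the integrals start at the lowest energy in each lead. This subtracts from each rate the same expression with $H_*$ replaced by that energy. Because $1^{\dr}\ge1$, the lowest energy lies below $H_*$ by at least the depth of the lead, so the correction is exponentially small.

At weak coupling the holes are dark solitons \cite{solitons}. The mechanism is then the soliton reflection seen in the simulations of Ref.~\cite{polo}, and the hole at rest on the barrier top is the LAMH saddle point. Activated backscattering of holes is also known to control the conductance of long quantum wires, where it is driven by collisions \cite{matveev}. In our case the holes conserve $H$ and never recross the saddle. This is why no damping constant appears in the rate.

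The decay of the current follows from $dw/dt=-\Gamma$. If the ring has the kinetic inductance $\mathcal L$, defined by $hw=\mathcal LI$, then $\mathcal L\,dI/dt=-h\Gamma(I)$. In the linear regime of Eq.~(\ref{eq:R}) the decay is exponential, with the lifetime $\mathcal Le^{\Delta/T}/h$.

\section{Comparison to experiment}\label{sec:expt}

The condensates of Refs.~\cite{ramanathan,mathey} are weakly interacting. In this limit the hole branch is the dark soliton dispersion \cite{solitons}. A soliton of speed $\sigma c$ has $E_{\rm II}=\frac43nc(1-\sigma^2)^{3/2}$ and $q=2n(\arccos\sigma-\sigma\sqrt{1-\sigma^2})$. The maximum in Eq.~(\ref{eq:Ea}) lies at $\sigma=v/c$, and it reproduces the LAMH barrier,
\begin{equation}\label{eq:GP}
\frac{E_a}{\hbar I}=\frac{2}{3\sigma}\Big[(2+\sigma^2)\sqrt{1-\sigma^2}-3\sigma\arccos\sigma\Big].
\end{equation}
The slope $N_s$ is the number of atoms missing from the soliton. Equation~(\ref{eq:bounds}) remains valid when $T$ exceeds the chemical potential, which is the regime of the TWA simulations.

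The first line of Eq.~(\ref{eq:bracket}) now gives a lower bound on $v_c/c$ that involves only $I$, $T$ and $t_h$. We evaluate it for sodium with the parameters of Ref.~\cite{mathey}, a radius $R=19.8\,\mu$m and $t_h=2$~s. The difference $\mu_L-\mu_R\approx0.02$~nK is negligible. For $I$ we use the current of the unobstructed ring at unit winding, $\hbar I=N\hbar^2/2\pi mR^2$, which is $440$~nK for $N=5.1\times10^4$ atoms.

At $T=47$~nK we have $\Lambda=7.9$, and the bound is $v_c/c\gtrsim0.42$. The fit to the TWA data in Ref.~\cite{mathey} gives $0.65$ at this temperature. At the reported experimental temperature of about $10$~nK we have $\Lambda=6.4$. The bound is then $v_c/c\gtrsim0.66$, and it rises to $0.77$ for $N=1.5\times10^5$. The measured values range from about $0.55$ to $0.85$ \cite{ramanathan,mathey}.

In our model, thermal activation at $10$~nK can therefore not produce the lowest measured values. This points the same way as the conclusion of Ref.~\cite{mathey} that further mechanisms contribute. The numbers serve only for orientation, because that experiment does not meet our assumptions. Its barrier is a few healing lengths wide, it admits vortices, and one phase slip removes the whole current. For the same reasons our results do not settle the discrepancies discussed in Refs.~\cite{kumar,kunimi,mehdi}. A direct test would be to measure the resistance (\ref{eq:R}) of a long barrier in a single-channel guide, which is predicted without free parameters.

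\section{Temperature dependence of superfluid decay}\label{sec:temp}

The bounds (\ref{eq:bounds}) already decide between the two forms considered in Ref.~\cite{mathey}: below the sonic point, the decay at a long barrier follows an Arrhenius law. At low temperature we can also determine the prefactor. Fix $g$, and let $(\mu_L,I,V_b)$ range over a compact set with $I>0$ and $V_b\le V_c$. Appendix~\ref{app:low} shows that, uniformly as $T\to0$,
\begin{equation}\label{eq:uniform}
B=E_a(\mu_L)+O(T^{3/2}).
\end{equation}
The constant in the error term depends on $g$. For any fixed $V_b<V_c$, Eq.~(\ref{eq:B}) gives
\begin{equation}\label{eq:arrh}
\Gamma=\frac{k_BT}{h}\,e^{-E_a/k_BT}\big[1+O(\sqrt T)\big].
\end{equation}
The prefactor is independent of the interaction, the current and the barrier.

Equation~(\ref{eq:uniform}) also covers the approach to the sonic point, where $E_a$ becomes comparable to $T$ and a saddle-point expansion fails. Let $\delta n$ be the excess of $n$ over its sonic value. To leading order, $c-v=(nc)'\delta n/n$, where the prime denotes $d/dn$. Equation~(\ref{eq:bern}) gives $V_c-V_b=c\,(nc)'\delta n^2/n^2$. With Eqs.~(\ref{eq:mass}) and (\ref{eq:Ea}) we find
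\begin{equation}\label{eq:near}
E_a\simeq\tfrac12m^*(c-v)^2\simeq\sqrt K\,(V_c-V_b),
\end{equation}
with relative errors of order $c-v$. Taking $T\to0$ at a fixed positive value of $(V_c-V_b)/T$ gives
\begin{equation}\label{eq:scaling}
\frac{h\Gamma}{k_BT}\to-\ln\Big[1-e^{-\sqrt K\,(V_c-V_b)/k_BT}\Big].
\end{equation}
This scaling function is the same for all couplings. The interaction enters only through the Luttinger parameter at the barrier top, and the interaction-dependent power laws of a sharp impurity \cite{buchler} do not appear.

For a hold time with $h\Gamma_h\ll T$ and $T\Lambda\to0$, the critical point obeys $E_a\simeq T\Lambda$. Equation~(\ref{eq:near}) then yields the critical barrier height $V_{\rm cr}$ and the critical velocity,
\begin{equation}\label{eq:crit}
V_c-V_{\rm cr}\simeq\frac{k_BT\Lambda}{\sqrt K},\qquad
1-\frac{v_c}c\simeq\sqrt{\frac{2k_BT\Lambda}{m^*c^2}} .
\end{equation}
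A roughly linear decrease of the critical height was also found numerically in Ref.~\cite{mathey}, although in a different regime.

At weak coupling the range of Eq.~(\ref{eq:near}) is narrow. Beyond it, Eq.~(\ref{eq:GP}) gives $E_a\simeq\frac{16\sqrt2}{15}\hbar I(1-\sigma)^{5/2}$ for $\sigma$ close to one, and hence
\begin{equation}
1-\frac{v_c}c\simeq\Big(\frac{15\,k_BT\Lambda'}{16\sqrt2\,\hbar I}\Big)^{2/5}.
\end{equation}
For $hI\gg T$, Eq.~(\ref{eq:bracket}) places $\Lambda'$ between $\Lambda-\ln(eT/\delta_T)$ and $\Lambda$. In both regimes $v_c$ approaches $c$ with a fractional power of $T$. A smooth extrapolation from high temperatures will miss this behavior.

\section{Conclusion}\label{sec:concl}

We have solved the decay of a superfluid current at a long single-channel barrier for all temperatures and repulsive couplings. Phase slips are reflections of holes, and their net rate obeys Eq.~(\ref{eq:law}), with $\Delta$ given by the unique solution of Eq.~(\ref{eq:top}). The same equation describes an ideal Bose gas, a weakly interacting superfluid and a Tonks-Girardeau gas. In this geometry, the thermal reduction of the critical velocity found numerically in Ref.~\cite{mathey} is now a calculable quantity. It is bounded at all temperatures by Eq.~(\ref{eq:bracket}) and given at low temperature by Eq.~(\ref{eq:crit}).

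These statements are exact under assumptions (i) to (iii). Short barriers, several transverse channels, and rings that do not equilibrate between phase slips remain open problems.

\appendix

\section{Effective velocity}\label{app:v}

The effective velocity of the Lieb-Liniger gas is known to increase with the rapidity \cite{dyc}. We need a quantitative version that is uniform in the state, and prove it here.

Let $0\le\nu\le1$ with $\theta\nu$ bounded. The function $\varphi*\nu$ is continuous, smaller than one, and vanishes at infinity. Its supremum is thus below one, and the dressing is given by a convergent Neumann series. For real $v$ let $u=(\theta-v)^{\dr}$. We claim that $u$ has one zero $\theta_0$, has the sign of $\theta-\theta_0$, and obeys
\begin{equation}\label{eq:slope}
|u(\theta)|\ge\tfrac13\min\{|\theta-\theta_0|,\,2g\}.
\end{equation}

Suppose first that $u\le0$ to the left of some $\theta_0$ and $u\ge0$ to its right. Take $J=[\theta_0,\theta_1]$ with $d=\theta_1-\theta_0>0$, and write
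\[
u=b+\varphi*(1_J\nu u),\qquad b=\theta-v+\varphi*(1_{J^c}\nu u).
\]
For $\theta\in J$ and $\theta'\notin J$, the factors $\varphi'(\theta-\theta')$ and $u(\theta')$ have the same sign. Hence $b'\ge1$ on $J$.

Let $M=\max_Ju$ and $\kappa=\frac2\pi\arctan(d/2g)$. The integral of $\varphi(\theta-\theta')$ over $\theta'\in J$ is at most $\kappa$, and it is at most $1/2$ when $\theta=\theta_0$. Therefore
\begin{align*}
M&\le b(\theta_1)+\kappa M,\\
0=u(\theta_0)&\le b(\theta_1)-d+M/2 .
\end{align*}
Eliminating $M$ gives $u(\theta_1)\ge b(\theta_1)\ge\frac23(1-\kappa)d$. Since $1-\kappa=\frac2\pi\arctan(2g/d)\ge\frac12\min\{1,2g/d\}$, this is Eq.~(\ref{eq:slope}). The left side follows by reflection.

To remove the sign assumption, replace $\nu$ by $t\nu$ with $0\le t\le1$. Then $u-\theta$ and its derivative are bounded, and they depend continuously on $t$ in the supremum norm. The set of $t$ for which the assumption holds contains $0$ and is closed. It is also open, because Eq.~(\ref{eq:slope}) makes the zero simple and keeps $u$ away from zero elsewhere. It therefore contains $t=1$.

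As $v^{\eff}-v=u/1^{\dr}$ for every $v$, it follows that $\partial_\theta v^{\eff}>0$. For the ground state this gives $1/m^*=\partial_\theta v^{\eff}(Q)/Z(Q)>0$.

\section{Existence and uniqueness of the steady state}\label{app:exist}

The argument adapts the monotone iteration of Yang and Yang \cite{yang}. By a steady state we mean a solution of Eq.~(\ref{eq:ghd}) for which $\nu$ is constant along the orbits. Integrating $d\Phi=\nu\,dH$ with the occupations of Sect.~\ref{sec:decay} shows that, at each $x$, $H$ must solve Eq.~(\ref{eq:H}) with
\begin{equation}\label{eq:general}
\Phi[H]=F(H)-\tilde D(\uH).
\end{equation}
At $x=0$ we have $F(y)=G(y-\mu_-)$ and $\tilde D=D$. This case is solved first and determines $H_*$. For $x\ne0$ we have $\tilde D(y)=D(\max\{y,H_*\})$, and
\[
F(y)=\begin{cases}G(y-\mu_+)+\tilde D(y),&x<0,\\ G(y-\mu_-),&x>0.\end{cases}
\]
In all three cases $F$ is increasing and concave, $\tilde D$ is nonincreasing, and $F'-\tilde D'\le f(y-\mu_+)$. Moreover,
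\begin{equation}\label{eq:Phibounds}
G(H-\mu_+)-(\mu_+-\mu_-)\le\Phi[H]\le0 .
\end{equation}

{\it Fixed point.} The map $\Phi[H]$ preserves the pointwise order of functions. Because $\uH\le H$ and $F$ is concave, a constant shift $s>0$ gives
\begin{equation}\label{eq:shift}
\begin{split}
\Phi[H+s]-\Phi[H]&\le\int_0^s(F'-\tilde D')(\uH+t)\,dt\\
&\le s\,f(\min H-\mu_+).
\end{split}
\end{equation}
Thus $H\mapsto\theta^2/2+V+\varphi*\Phi[H]$ is a contraction in the supremum norm on the continuous functions with
\begin{equation}\label{eq:set}
\theta^2/2+V-C\le H\le\theta^2/2+V .
\end{equation}

For large $C$ it maps this set into itself. The upper limit is preserved by Eq.~(\ref{eq:Phibounds}). At the lower limit, put $r^2/2=\mu_+-V+C$. Then $G(H-\mu_+)\ge-\frac12\max(r^2-\theta^2,0)-T\ln2$. The convolution of two even functions that decrease in $|\theta|$ is largest at the origin, so
\[
\varphi*\max(r^2-\theta^2,0)\le r^2-\int\varphi(\theta)\min(\theta^2,r^2)\,d\theta .
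\]
The last integral diverges as $r\to\infty$. For large $C$ it exceeds the remaining constants, and the lower limit is preserved as well. Every solution with $H-\theta^2/2$ bounded lies in such a set. There is therefore exactly one.

{\it The fixed point is a steady state.} The solution is smooth in $\theta$. Almost everywhere, $\uH'$ equals $H'$ where $\uH=H$ and vanishes elsewhere. Hence $\Phi'=\nu H'$ with
\[
\nu=F'(H)-\tilde D'(H)\,1_{\{\uH=H\}},\quad 0\le\nu\le f(H-\mu_+).
\]
Thus $H'=\theta^{\dr}$, and by Appendix~\ref{app:v} $H$ has a single minimum. It follows that $\uH=H$ exactly for $\theta\ge\theta_0$, so $\nu$ is the occupation required in Sect.~\ref{sec:decay}.

At $V=V_b$ the solution for $x=0$ also solves the other two equations, so the solutions join continuously. The solution is increasing and Lipschitz in $V$. For $V<V_b$ this gives $\min H\le H_*$, so $\tilde D(\uH)=D(H_*)$ is independent of $V$ for $\theta<\theta_0$. Consequently $\partial_V\Phi=\nu\,\partial_VH$ for all $\theta$, and $\partial_VH=1^{\dr}$. This establishes Eq.~(\ref{eq:dH}), and with it the stationary form of Eq.~(\ref{eq:ghd}).

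{\it Comparison at $T=0$.} Let $H-\theta^2/2$ be continuous and bounded, and suppose that $H\le\cT_0[H]+\eta$ with a constant $\eta\ge0$. Choose $\Theta$ such that $H$ and $H^0$ exceed $\mu$ for $|\theta|>\Theta$. Let $M$ be the maximum of $\max(H-H^0,0)$ on $|\theta|\le\Theta$.

The functional $\Phi_0[H]$ depends only on $\min(H,\mu)$, and it vanishes for $\theta>\Theta$. It preserves order and obeys Eq.~(\ref{eq:shift}) with $f\le1$. Therefore $\Phi_0[H]-\Phi_0[H^0]\le M1_{\{\theta\le\Theta\}}$. This gives $M\le\eta+\kappa_0M$ with $\kappa_0=\int_{-2\Theta}^\infty\varphi<1$, and so
\begin{equation}\label{eq:compare}
H\le H^0+\eta+M\le H^0+2\eta/(1-\kappa_0).
\end{equation}
The reversed inequality is proved in the same way.

{\it Dependence on the parameters.} At the barrier top,
\begin{equation}\label{eq:Phialt}
\Phi[H]=G(\uH-\mu_+)+\int_{\uH}^{H}f(y-\mu_-)\,dy .
\end{equation}
Hence $H_*$ is continuous and nondecreasing in $\mu_-$, and it is strictly increasing in $V_b$. The current
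\[
hI=\int_{H_*}^\infty\big[f(y-\mu_+)-f(y-\mu_-)\big]\,dy
\]
thus decreases strictly in both. If $V_b$ is raised at fixed $\mu_L$ and $I$, then $\mu_-$ must fall, and $h\Gamma=\mu_+-\mu_--hI$ rises.

Finally, every current up to the sonic value $I_c$, defined by $V_c(\mu_L,I_c)=V_b$, is attained. Suppose that $I$ stays bounded as $\mu_-\to-\infty$. Then $H_*$ stays bounded below, and the integral in Eq.~(\ref{eq:Phialt}) tends to zero uniformly. So $H\le\cT_0[H]+o(1)$ for the levels $\mu_L$ and $\mu_L-hI_c$. Equation~(\ref{eq:compare}) gives $H_*\le\mu_L-hI_c+o(1)$. In the limit, $hI\ge-G(-hI_c)>hI_c$.

\section{Low-temperature estimate}\label{app:low}

We prove Eq.~(\ref{eq:uniform}). Constants $C$ depend only on $g$ and on the compact parameter set. We take $\mu=\mu_L$ in $\cT_0$ and put $\mu'=\mu_L-hI$, so that $B=\mu'-H_*$ and $\mu_-=\mu'-h\Gamma$.

Equation~(\ref{eq:Bup}) with $a=0$ bounds $B$ from above. Since $G(H_*-\mu_L)\le\Phi\le0$, the function $H-\theta^2/2$ is uniformly bounded. The constant in Eq.~(\ref{eq:compare}) is therefore uniform. Equation~(\ref{eq:B}) gives
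\begin{equation}\label{eq:Blow}
B\ge T\ln(1-e^{-hI/T}),
\end{equation}
and $h\Gamma\le-T\ln(1-e^{-B/T})$ when $B>0$.

We next bound the width of the level sets of $H$. Treating $|\theta-\theta_*|\le\sqrt s$ separately and using Eq.~(\ref{eq:slope}) elsewhere, we find for any $y$ and $s>0$ that
\begin{equation}\label{eq:level}
\big|\{\theta:|H-y|\le s\}\big|\le14\sqrt s+6s/g .
\end{equation}
Write $G(y)=G_0(y)-T\lambda(y/T)$ with $\lambda(t)=\ln(1+e^{-|t|})$. Integrating Eq.~(\ref{eq:level}) at $s=tT$ against $-\lambda'(t)\,dt$ gives
\begin{equation}\label{eq:lam}
T\int\lambda\Big(\frac{H-y}T\Big)\,d\theta\le CT^{3/2}.
\end{equation}

Now consider $X=\Phi-\Phi_0[H]$. For $\theta\ge\theta_*$ it equals $-T\lambda((H-\mu_L)/T)$. For $\theta\le\theta_*$,
\[
X=\big[G(H-\mu_-)-G_0(H-\mu')\big]-\big[hI-D_0(H_*)\big].
\]
The second bracket lies between $0$ and $\max(-B,0)$. By Eq.~(\ref{eq:Blow}) it is exponentially small.

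The first bracket is at least $-T\lambda((H-\mu')/T)$, because $\mu_-\le\mu'$. It can be positive only on the set where $H<\mu'$. That set is empty unless $B>0$, and its measure is at most $C\sqrt B$ by Eq.~(\ref{eq:level}). On it the bracket is at most $\min(h\Gamma,B)$. Its positive part therefore has an integral of at most
\[
CT^{3/2}\sup_{t>0}\sqrt t\,\min\{t,-\ln(1-e^{-t})\},
\]
and the supremum is finite.

Combining these estimates with Eq.~(\ref{eq:lam}) and $\varphi\le1/\pi g$ gives $|H-\cT_0[H]|=|\varphi*X|\le CT^{3/2}$. Equation~(\ref{eq:compare}) and its reverse then yield $|H-H^0|\le CT^{3/2}$. Taking the minimum over $\theta$ proves Eq.~(\ref{eq:uniform}).

\end{document}
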